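# The equivalence problem for cyclic covers of the projective line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study curves which are cyclic covers of the projective line, of the same degree $n$, in more than one way. Theorem 1.1 shows that any two such structures come from a short explicit list. Theorem 1.2 deduces that a curve of genus at least two has at most four inequivalent equations $u^n=F(w)$, and at most three if $n$ is odd. These bounds are attained for every composite $n$.

## 1 Introduction

Let $X$ be a compact Riemann surface, a *curve* for short. A finite group $H$ of automorphisms of $X$ is called *rational* if $X/H$ has genus zero. A rational cyclic group of order $n$ presents $X$ by an equation $u^n=F(w)$ with $F\in\mathbb C(w)$. Two equations $u^n=F(w)$ and $u^n=F'(w)$ are *equivalent* if
$$F'(w)=F(\gamma w)^lR(w)^n,$$
where $\gamma$ is a Möbius transformation, $l$ is prime to $n$ and $R\in\mathbb C(w)$. Equivalent equations define isomorphic curves, and the *equivalence problem* asks how far the converse holds. By Kummer theory, the equivalence classes of equations of degree $n$ for $X$ correspond to the conjugacy classes of rational cyclic subgroups of order $n$ in $\operatorname{Aut}(X)$.

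The problem was studied by Namba [10], and for more general Galois covers by Mizuta and Namba [8]. González-Diez [2] proved that for prime $n$ and genus at least two there is at most one class; a short proof is due to Gromadzki [5]. This fails for composite $n$. González-Diez and Hidalgo [3] found non-conjugate groups of order $8$, and Carvacho [1] extended their example to higher powers of $2$. Hidalgo, Quispe and Shaska [6] settled the case where both groups are central in $\operatorname{Aut}(X)$. Wootton [12] discusses curves with several cyclic equations of prime degrees and points out that composite degrees are much harder. To our knowledge, neither a description of the non-conjugate pairs nor a bound on the number of classes was known for general $n$.

Let $\widetilde H_1,\widetilde H_2$ be non-conjugate rational cyclic subgroups of order $n$ in a finite group acting on $X$. Replace $\widetilde H_2$ by a conjugate so that $K=\widetilde H_1\cap\widetilde H_2$ is maximal under inclusion and, for this $K$, the group $\langle\widetilde H_1,\widetilde H_2\rangle$ is minimal. Then $K$ is central in that group. Put
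$$Y=X/K,\qquad G=\langle\widetilde H_1,\widetilde H_2\rangle/K,\qquad H_i=\widetilde H_i/K,\qquad m=n/|K|>1 .$$
Our first theorem determines these data.

**Theorem 1.1.** *Up to interchanging $H_1,H_2$ and conjugating them in $G$, one of the following holds.*

(a) *$Y$ has genus at most one, $m\in\{2,3,4\}$, and $G$ has prime power order.*

(b) *$Y$ and generators $h_i$ of $H_i$ appear in the table below. Here $\zeta=e^{2\pi i/m}$, the table gives the images of $(w,u)$, and $m=2k$ in the last four rows.*

| | $Y$ | $h_1$ | $h_2$ |
|---|---|---|---|
| A1 | $u^m=w^m-1$ | $(w,\zeta u)$ | $(\zeta w,u)$ |
| A2 | $u^m=(w^m-1)/(w^m-\lambda)$, $\lambda\ne0,1$ | $(w,\zeta u)$ | $(\zeta w,u)$ |
| B | $u^k=(w^m-1)/(w^m+1)$ | $(1/w,\zeta u)$ | $(\zeta w,u)$ |
| C | $u^k=(w^k-1)/(w^k+1)$ | $(1/w,\zeta u)$ | $(\zeta w,1/u)$ |
| D1 | $u^k=w^m-1$ | $(1/w,\zeta u/w^2)$ | $(\zeta w,u)$ |
| D2 | $u^k=w^m+1$, $k$ odd | $(1/w,\zeta^2u/w^2)$ | $(\zeta w,u)$ |

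(c) *$Y$ is the $G$-cover of the sphere with branch cycles $x,y,(xy)^{-1}$, where $H_1=\langle x\rangle$, $H_2=\langle y\rangle$, and $G$ appears in the table below.*

| | $m$ | genus | order | $G$ |
|---|---|---|---|---|
| S1 | 4 | 5 | 32 | $x^4=y^4=(xy)^4=1$, with $x^2,y^2$ central |
| S2 | 6 | 10 | 108 | $S_3\times S_3\times\mathbb Z_3$, $x=((123),(12),1)$, $y=((12),(123),-1)$ |
| S3 | 8 | 9 | 64 | $x^8=y^8=(xy)^2=1$, $x^{x^y}=x^5$ |
| S4 | 8 | 17 | 128 | constructed in Section 4, Step 5 |

The second theorem counts the equations of a given curve.

**Theorem 1.2.** *A curve of genus at least two has at most four inequivalent equations of degree $n$, and at most three if $n$ is odd. For every odd composite $n$ some curve has three, and for every even $n\ge4$ some curve has four.*

Theorem 1.1 also gives an extension of the theorem of González-Diez to all degrees.

**Theorem 1.3.** *Suppose that two equations of degree $n$ define curves of genus at least two, and that in both covers every branch point is totally ramified. Then the curves are isomorphic if and only if the equations are equivalent.*

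We compare covers of equal degree only. Covers of different degrees, which are also part of the question in [12], are not treated here.

Section 2 contains general facts on rational subgroups. Section 3 treats the case $G=H_1H_2$, and Section 4 completes the proof of Theorem 1.1. Theorems 1.2 and 1.3 are proved in Section 5.

We write $\operatorname{gen}(X)$ for the genus, $\operatorname{fix}(x)$ for the number of fixed points of $x$ on the curve, and $H^e$ for the group of $e$-th powers of a cyclic group $H$.

## 2 General observations

Let a finite group $G$ act faithfully on $X$, with $X/G$ a sphere. Number the branch points $1,\dots,r$, and let $g_1,\dots,g_r$ be branch cycles, of orders $m_1,\dots,m_r$. They generate $G$ and have product $1$. The non-trivial point stabilizers are the conjugates of the groups $\langle g_j\rangle$. An element or subgroup *lies over $j$* if it is conjugate into $\langle g_j\rangle$.

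A cyclic group has at most one subgroup of each order. Hence $N_G(\langle x\rangle)$ is transitive on the fixed points of $x$ above $j$, and for $x\neq1$
$$\operatorname{fix}(x)=|N_G(\langle x\rangle)|\sum_{x\text{ lies over }j}\frac1{m_j}.\tag{1}$$
By the Riemann–Hurwitz formula, a subgroup $U$ is rational if and only if
$$\sum_{1\ne x\in U}\operatorname{fix}(x)=2\operatorname{gen}(X)-2+2|U|.\tag{2}$$

The following lemma is classical.

**Lemma 2.1.** *Let $H\le G$ be rational and cyclic. Every Sylow subgroup of $H$ has a fixed point, and $\operatorname{fix}(x)\le2|H|$ for $x\in G\setminus H$.*

*Proof.* The sphere is simply connected, so $H$ is generated by its point stabilizers. This gives the first claim. Choose the quotient map $\pi:X\to\mathbb P^1$ to have no pole at a fixed point of $x$. Then $\pi-\pi\circ x$ is non-zero, has degree at most $2|H|$, and vanishes at these points. ∎

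For such an $H$, let $e_j(H)$ be the order of the subgroup of $\langle g_j\rangle$ generated by its elements that are conjugate into $H$. Put $o_j=m_j/e_j(H)$. We say that $j$ *belongs to* $H$ if $o_j=1$, and is *foreign* to $H$ otherwise.

**Lemma 2.2.** *We have $\sum_j(1-1/o_j)<2$. If $B$ is the normal closure of $H$, then*
$$G/B\cong\Gamma:=\langle \gamma_1,\dots,\gamma_r\mid \gamma_j^{o_j}=\gamma_1\cdots\gamma_r=1\rangle,\qquad g_j\mapsto\gamma_j .$$

*Proof.* All ramification indices of $X/H\to X/G$ above $j$ are divisible by $o_j$. The inequality now follows from the Riemann–Hurwitz formula, and it implies that $\Gamma$ is finite. The $\Gamma$-cover of $X/G$ becomes unramified over the sphere $X/H$, so it splits there. Hence $\Gamma$ is a quotient of $G$ in which $H$ is trivial. Conversely, $G/B$ satisfies the relations of $\Gamma$. ∎

### 2.1 Reduced pairs

Let $Y,G,H_1,H_2,m$ be as in Theorem 1.1. The choice of conjugates gives
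$$H_1\cap H_2^y=1,\qquad\langle H_1,H_2^y\rangle=G\qquad\text{for all }y\in G .$$
The second condition, together with the above property of cyclic stabilizers, is also used by Muzychuk and Somlai [9, Section 5] to compare regular subgroups. We denote the normal closure of $H_i$ by $B_i$ and its core by $C_i$. Since $H_1$ is semiregular on $G/H_2$, we have $|G|=tm^2$ for an integer $t$.

**Lemma 2.3.** *If $m$ is a power of a prime $q$, then $G$ is a non-cyclic $q$-group. If $\operatorname{gen}(Y)\le1$, then Theorem 1.1(a) holds. Otherwise $m\ge3$.*

*Proof.* The first claim follows from Sylow's theorem. In a finite group of Möbius transformations, cyclic subgroups of the same order $m\ge3$ are conjugate. On a curve of genus one, a rational cyclic group has a fixed point and has order $2,3,4$ or $6$. If $m=6$, then $G$ has signature $(2,3,6)$, and $H_1,H_2$ are conjugate. The last claim follows from the uniqueness of the hyperelliptic involution. ∎

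**Lemma 2.4.** *The groups $G/B_i$ are cyclic, and after renumbering one of the following holds.*

(a) *$r=4$. Two points, of orders $a,a'$, belong to $H_1$, and two, of orders $b,b'$, belong to $H_2$. Here $|G/B_1|=\gcd(b,b')$.*

(b) *$r=3$ and the orders are $(a,b,c)$. Point $1$ belongs to $H_1$ and point $2$ to $H_2$. The numbers $a'=e_3(H_1)$ and $b'=e_3(H_2)$ are coprime, and*
$$|G/B_1|=\gcd(b,c/a'),\qquad |G/B_2|=\gcd(a,c/b').$$

*In both cases $\operatorname{lcm}(a,a')=\operatorname{lcm}(b,b')=m$.*

*Proof.* The group $G/B_1$ is generated by the image of $H_2$. Spherical triangle groups are not cyclic, so by Lemma 2.2 at most two points are foreign to $H_1$. The same holds for $H_2$. The numbers $e_j(H_1)$ and $e_j(H_2)$ are coprime, so no point belongs to both groups. Also $r\ge3$, because $G$ is not cyclic. This leaves (a) and (b). The remaining claims follow from Lemmas 2.1 and 2.2. ∎

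**Lemma 2.5.** *Suppose that $G$ maps onto $\mathbb Z_q\times\mathbb Z_q$ for a prime $q$. Then each $G/B_i$ has a quotient of order $q$, in which both points foreign to $H_i$ have non-trivial branch cycles. The order of any point belonging to $H_1$ or $H_2$ is divisible by the $q$-part of $m$.*

*Proof.* The images of $H_1$ and $H_2$ are independent subgroups of order $q$. Modulo either of them, at least two branch cycles are non-trivial. If $j$ belongs to $H_1$, the $q$-part of $g_j$ is conjugate into $H_1$ and survives modulo the image of $H_2$. So it generates a conjugate of the Sylow $q$-subgroup of $H_1$. The argument for $H_2$ is the same. ∎

Let $f_i(x)$ be the proportion of points of $G/H_i$ fixed by $x$. It equals $1/|G:N_G(\langle x\rangle)|$ if $x$ is conjugate into $H_i$, and is zero otherwise. Let $\theta_i(g)$ be the average of $f_i$ over $\langle g\rangle$, so that $g$ has $tm\,\theta_i(g)$ cycles on $G/H_i$. For $r=3$, the Riemann–Hurwitz formula for $Y/H_i\to Y/G$ reads
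$$\theta_1(g_1)+\theta_1(g_3)=1-\frac1b+\frac2{tm},\qquad\theta_2(g_2)+\theta_2(g_3)=1-\frac1a+\frac2{tm}.\tag{3}$$
Note that $\theta_1(g_3)\le a'/c$ and $\theta_2(g_3)\le b'/c$.

By Lemma 2.1, every $x\ne1$ has at most $2m$ fixed points on $Y$. Thus (1) gives
$$f_i(x)\sum_{x\text{ lies over }j}\frac m{m_j}\le\frac2t .\tag{4}$$

We shall use two further facts without comment.

- If $f_i(x)=1/2$, then $N_G(\langle x\rangle)$ is the unique subgroup of index two containing $B_i$. In particular $|G/B_i|$ is even.
- If $g$ has order $e$ modulo $C_i$, and $f_i\le1/\nu$ outside $C_i$, then $\theta_i(g)\le\frac1\nu+\frac1e(1-\frac1\nu)$. One may always take $\nu=2$, so $\theta_i(g)\le3/4$ for $g\notin C_i$.

## 3 Products of two cyclic groups

In this section $\operatorname{gen}(Y)\ge2$ and $t=1$, so $G=H_1H_2$. A product of two cyclic groups is supersolvable [7]. Hence $G$ has a normal $q$-complement, where $q$ is the least prime divisor of $m$, and Lemma 2.5 applies to $q$.

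**Lemma 3.1.** *Let $r=3$ and $b=m$. Then one of the following holds.*

(i) *$H_1$ is normal, and $a=m$.*

(ii) *$m$ is even, $C_1=H_1^2$, and $G/C_1$ acts on the sphere $Y/C_1$ as a dihedral group of order $2m$, with $g_1,g_3$ as reflections.*

(iii) *$a=m=2k\ge6$, $|C_1|=2$, and $G/C_1\cong\mathbb Z_k\wr\mathbb Z_2$. The group $H_1/C_1$ is a factor of the base group, and $g_3^2\in C_1$.*

*Proof.* We work in $\bar G=G/C_1$. Let $e,e'$ be the orders of $g_1,g_3$ there, and put $f=f_1$, $\theta=\theta_1(g_1)$, $\theta'=\theta_1(g_3)$. By (3), $\theta+\theta'=1+1/m$.

If $e=1$, then $\bar G$ is cyclic, so $H_1$ is normal. Also $|G|\le ab$, and (i) holds. Assume that $e>1$. Lemma 2.5 gives $\theta'\le1/q$. If $q$ is odd, then $\theta\le5/9$, which is too small. So $q=2$. Let $N$ be the subgroup of index two containing $B_1$. Then $g_3\notin N$, the order $e'$ is even, and $\theta'=\theta_1(g_3^2)/2$.

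**Case of $e'\ge4$.** Here $\theta'\le3/8$, so $\theta>5/8$. Hence $(e,f(g_1))$ is one of $(2,\frac12),(3,\frac12),(2,\frac13)$. The element $g_3^2$ is not central in $\bar G$, for otherwise $\theta'=1/e'\le1/4$. Let $M$ be the normal closure of $g_1$, so that $\bar G=M\langle g_3\rangle$.

If $f(g_1)=1/2$, then $M\cong\mathbb Z_e^2$, and $g_3^2$ acts on $M$ as a scalar. So $e=3$ and $g_3^2$ inverts $M$. Now $\theta=2/3$ forces $\theta_1(g_3^2)>2/3$. Thus $g_3^2$ is an involution with $f(g_3^2)>1/3$. But it has at least nine conjugates.

If $f(g_1)=1/3$, consider the action on the three conjugates of $g_1$. If $g_1$ acts trivially, then $3$ divides $|G/B_1|$, and $\theta'\le1/6$ is too small. Otherwise $M\cong S_3$ and $\bar G=M\times Z$ with $Z$ cyclic. The element $g_2$ is transitive on $G/H_1$, so it induces a $3$-cycle. Then $g_3$ induces a transposition and $g_3^2$ is central, a contradiction.

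**Case of $e'=2$.** Here $\theta=1/2+1/m$. If $e=2$ we obtain (ii), so let $e\ge3$. Let $\ell$ be the order of the largest subgroup of $\langle g_1\rangle$ normalized by $N$. Then $\theta\le\frac13+\frac{\ell+3}{6e}$. Hence $\ell=e$, or $(e,\ell)$ is $(4,2)$ or $(3,1)$.

In the case $(4,2)$ we have $f(g_1)\le1/4$, so $\theta\le1/2$. In the case $(3,1)$ we need $f(g_1)=1/3$. Then $g_1$ acts trivially on the three conjugates of $\langle g_1\rangle$, and the involution $g_3$ cannot be transitive on them.

Thus $\ell=e$. The groups $\langle g_1\rangle$ and $\langle g_1\rangle^{g_3}$ are normal in $N$. They meet trivially, since $H_1/C_1$ is core-free. So $\bar G\cong\mathbb Z_e\wr\mathbb Z_2$, and $g_2$ has order $2e=m$. The value of $\theta$ shows that $g_1$ is conjugate into $H_1/C_1$. Finally, $a$ is divisible by $e$ and by the $2$-part of $m$, so $a=m$. ∎

**Proposition 3.2.** *If $t=1$, then the pair appears in Theorem 1.1(b) or is S3.*

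*Proof.* **Step 1.** *If $r=4$, the pair is A2.*

Let $g_1,g_2$ be the branch cycles belonging to $H_1$. Write $b=m/\alpha$ and $b'=m/\beta$. The numbers $\alpha,\beta,q$ are pairwise coprime, so $m\ge2\alpha\beta$. The Riemann–Hurwitz formula gives
$$(1-\theta_1(g_1))+(1-\theta_1(g_2))=(\alpha+\beta-2)/m<1/2 .$$
Hence $g_1$ or $g_2$ lies in $C_1$. So the subgroup of order $q$ of $H_1$ is normal, and it lies over both points. By (4), $a=a'=m$, and therefore $H_1$ is normal. Likewise $H_2$ is normal. Thus $G=H_1\times H_2$, with branch cycles $h_1,h_1^{-1},h_2,h_2^{-1}$. This is A2.

From now on $r=3$.

**Step 2.** *Either $a=m$ or $b=m$.*

Assume not, and put $\alpha=m/b$. Then $\alpha$ divides $b'$ and is prime to $q$. So $\alpha\ge3$, and $q\alpha$ divides $c/a'$. A prime divisor $p$ of $m/a$ differs from $q$ and divides $a'$. It does not divide $b'$, so it divides $b$, and $b\ge qp\ge6$. By (3),
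$$\theta_1(g_1)\ge1-\frac1b\Big(1-\frac2\alpha\Big)-\frac1{2\alpha}\ge\frac56-\frac1{6\alpha}>\frac34 .$$
So $g_1\in C_1$, and $G/C_1$ is generated by $g_2$. This is impossible, as $b<m$.

**Step 3.** *If $b=m$ and $H_1$ is of type (ii), the pair is B, C, D1 or D2.*

Put $C=C_1$ and $k=|C|$. Choose a coordinate $w$ on $Y/C$ in which $g_1$ and $H_1$ induce $w\mapsto1/w$, and $H_2$ induces $\langle w\mapsto\zeta w\rangle$. The cover $Y\to Y/C$ can be branched only over the sets $w^m=1$ and $w^m=-1$, which lie above the points $1$ and $3$.

Suppose that $a<m$. Then $m/a\ge3$, and (4) gives $\langle g_1\rangle\cap C=1$. So $a=2$, $k$ is odd and $C\le\langle g_3\rangle$. Both $g_1$ and $g_3$ centralize $C$, so $C$ is central.

Suppose that $a=m$. Then Lemma 3.1 applies to $H_2$. If $H_2$ is of type (i) or (iii), then $H_1^2$ is central modulo $C_2$. Since $C\cap C_2=1$, the group $C$ is central again.

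When $C$ is central, $Y/H_2\to Y/CH_2$ is a cyclic cover of degree $k$ between spheres. It has exactly two branch points, which are totally ramified and have opposite exponents. If both sets $w^m=\pm1$ are branched, we obtain B. Otherwise $Y$ is $u^k=w^m\mp1$, and $H_2$ acts trivially on the fibre over $0$ or $\infty$. After conjugating by $H_1$ we may assume that it is the fibre over $0$. This gives D1 or D2.

It remains to consider $H_2$ of type (ii). Then $H_2$ inverts $C$, and $g_3^2\in C_1\cap C_2=1$. So only the set $w^m=1$ is branched, with alternating exponents. This gives the curve C. The lifts of $w\mapsto\zeta w$ are $(\zeta w,\eta/u)$ with $\eta^k=1$, and the groups they generate are conjugate under $H_1$.

**Step 4.** *The remaining cases.*

By symmetry we may now assume that $a=b=m$ and that each $H_i$ is of type (i) or (iii). If both are normal, we obtain A1. Mixed types are impossible: for $k\ge3$, no element outside the base group of $\mathbb Z_k\wr\mathbb Z_2$ generates a normal subgroup.

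Let both be of type (iii). The abelian group $H_1^2C_2$ is normal, and hence so is its group of squares $H_1^4$. Since $|C_1|=2$, this forces $m=8$. Put $x=g_1$ and $y=g_2$. Then $(xy)^2\in C_1\cap C_2=1$, and $x^y$ conjugates $x$ to $x$ or $x^5$. In the first case $\langle x,x^y\rangle$ is abelian and contains $y^2$, so $y^2$ is central, contrary to $|C_2|=2$. Thus the relations S3 hold.

These relations define a group of order at most $64$. Indeed, $\langle x\rangle\langle x^y\rangle$ is a subgroup of index at most two, and its two factors share $x^4$. ∎

## 4 Proof of Theorem 1.1

By Lemma 2.3 and Proposition 3.2, we may assume that $\operatorname{gen}(Y)\ge2$ and $t\ge2$. We begin with two lemmas.

**Lemma 4.1.** *Let $x\in H_i$ generate a normal subgroup $L$ of $G$. If $x$ has $2m$ fixed points and lies over only one point, then $x^2=1$.*

*Proof.* Let $i=1$. The map $Y/H_2\to Y/LH_2$ has degree $|L|$ and is totally ramified at the images of the fixed points of $x$. A rational function has at most two totally ramified points. So these fixed points form two regular $H_2$-orbits, and the map is Galois. Hence $H_2$ centralizes $L$, and $x$ is central.

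The fixed points of $x$ form one $G$-orbit, so $x$ has the same rotation number at all of them. Its two rotation numbers on the sphere $Y/H_2$ are mutually inverse. Thus $x^2=1$. ∎

**Lemma 4.2.** *We have $\operatorname{gen}(Y)\ne(m-1)^2$.*

*Proof.* The two quotient maps send $Y$ birationally onto a curve of bidegree $(m,m)$ on a smooth quadric in $\mathbb P^3$. If $\operatorname{gen}(Y)=(m-1)^2$, this curve is smooth. A set of $m$ points moving in a pencil then imposes dependent conditions on surfaces of degree $m-2$, so it lies on a line of the quadric. Therefore $H_1$ and $H_2$ are the only rational subgroups of order $m$. Being non-conjugate, both are normal, and $t=1$. ∎

Put $\mu=\sum_j(1-1/m_j)-2=(2\operatorname{gen}(Y)-2)/|G|>0$. An element of $H_1$ with a fixed point lies in the subgroup of order $a$ or in that of order $a'$. So (2) and Lemma 2.1 give
$$m\mu\le\frac2t\big(a+a'-\gcd(a,a')-2\big)\le a+a'-\gcd(a,a')-2 .\tag{5}$$
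If equality holds throughout, then $t=2$ and every non-trivial element of these two subgroups has exactly $2m$ fixed points. The same holds for $H_2$.

We write $\alpha=m/a$, $\beta=m/a'$ and $\delta=\gcd(a,a')$. Then $\alpha,\beta$ are coprime and $m=\alpha\beta\delta$.

**Step 1.** *We have $r=3$.*

Suppose that $r=4$. Adding the inequalities (5) for $H_1$ and $H_2$ gives $Q(a,a')+Q(b,b')\ge4$, where
$$Q(a,a')=\frac2a+\frac2{a'}+\frac{a+a'-\gcd(a,a')-2}m .$$
If $a'=m$, then $Q=1+2/a\le2$. If $a,a'<m$, then $Q\le(3\alpha+3\beta-3)/(\alpha\beta)\le2$. Hence equality holds everywhere, and each of the pairs $\{a,a'\},\{b,b'\}$ is $\{2,m\}$ or $\{2,3\}$.

For $\{2,m\}$, the involution has more fixed points than a generator, which is impossible. So both pairs are $\{2,3\}$, and $|G|=72$. By (1), an element of order $3$ in $H_1$ has $f_1=1/2$. But $G/B_1$ is trivial.

**Step 2.** *One of $a,a'$ equals $m$, and so does one of $b,b'$.*

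Suppose that $a,a'<m$. The number $m/b$ divides $b'$, which divides $\beta$. Also $c\ge a'b'$. So (5) gives
$$\delta(\alpha-1)(\beta-1)\le\alpha+\frac mb+\frac mc-2\le\alpha+b'+\frac\beta{b'}-2\le\alpha+\beta-1 .$$
Hence either $\{a,a'\}=\{2,k\}$ with $k\geq3$ odd, or $m=12$, $\{a,a'\}$ is $\{4,6\}$ or $\{3,4\}$, and equality holds throughout.

For $\{4,6\}$, the involution has more fixed points than an element of order $4$, which is impossible. For $\{3,4\}$, equality gives $m/b=b'\in\{1,\beta\}$ and $c=a'b'$. If $b'=\beta$, then $c=12$, and (1) shows that the subgroup of order $a'$ is normal. This contradicts Lemma 4.1. If $b'=1$, then $G/B_2$ is trivial, and (3) gives $\theta_2(g_2)=1/2$. But (4) and Lemma 4.1 give $|C_2|\le2$, so $\theta_2(g_2)\le4/9$.

Thus $m=2k$ and $H_1=\langle\sigma\rangle\times L$, where $|L|=k$.

**Case of $(a,a')=(k,2)$.** If $b<m$, the preceding argument gives $(b,b')=(2,k)$, and we interchange $H_1$ and $H_2$. If $c=2$, we interchange the points $1$ and $3$. Both changes lead to the next case.

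So let $b=2k$ and $c\ge4$. Then (5) forces $k=3$, $c\in\{4,6\}$ and $t=2$. By (2), a generator $\tau$ of $L$ has at least nine fixed points. Since $\operatorname{fix}(\tau)=24f_1(\tau)\le12$, we get $f_1(\tau)=1/2$. The normal closure of $L$ thus has order $9$. The quotient has order $8$ and is generated by $g_3$, contrary to $c\le6$.

**Case of $(a,a')=(2,k)$.** Here $b=2k$, or else $b=k$ and $2k\mid c$. Using $\operatorname{fix}(\sigma)\le2m$ in (2), we obtain
$$\sum_{x\in L}f_1(x)\ge c\Big(\frac12-\frac1b\Big),\tag{6}$$
with equality only if $\operatorname{fix}(\sigma)=2m$.

Suppose first that $L$ is normal. The double cover $Y/L\to Y/H_1$ has $\operatorname{fix}(\sigma)/k\le4$ branch points, so $Y/L$ has genus at most one. If it is a sphere, then $G/L$ is generated by a cyclic group of order $m\ge6$ and an involution. It then has order at most $2m$, and $t=1$.

So $Y/L$ has genus one, $m=6$ and $c\in\{9,18\}$. The translation subgroup of $G/L$ has order $2t$. This number is a norm from $\mathbb Z[e^{2\pi i/3}]$, so $t$ is even. Both $g_1$ and $g_3$ centralize $L$. Hence the $36t/c$ branch points of $Y\to Y/L$ have equal exponents, and $3\mid t$. Thus $L$ has at least $12$ fixed points, contrary to Lemmas 2.1 and 4.1.

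Suppose now that $L$ is not normal. There are three possibilities.

- Let $c=k$. Then $b=2k$, $k\ge5$, and $G/B_1$ is trivial. Together with (4), this gives $f_1\le1/3$ on $L\setminus\{1\}$, and (6) gives $k\le7$. Now $G=\langle g_1,g_3\rangle$ has no transitive action of degree $3$ or $4$. So $f_1\le1/5$ on $L\setminus\{1\}$, contrary to (6).
- Let $c\ge2k$ and $b=k$. Then $|G/B_1|$ is odd, and the sum in (6) is at most $5k/9$. This forces $k=3$ and $c=6$, contrary to $\mu>0$.
- Let $c\ge2k$ and $b=2k$. The sum in (6) is at most $2k/3$. So $k=3$, $c=6$, $\operatorname{fix}(\sigma)=12$, and $L$ has two conjugates. The quotient by their product is dihedral of order $4t$, and this order divides $12$. Hence $|G|=108$. But (1) gives $|C_G(\sigma)|=24$, a contradiction.

**Step 3.** *Either the pair is S1, or $G$ has a branch cycle of order two and $b=m$, $b'=1$.*

By Step 2 and symmetry, we may assume that one of the following holds:

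- $a=b=m$ and $b'\le a'$;
- $a<m$, $a'=b=m$ and $b'=1$.

In the first case put $(s,s')=(c/b',a)$, and in the second put $(s,s')=(a,c)$. Then $m\mid s'$, $s\ge2$ and $|G/B_2|=\gcd(s,s')$. Moreover, $s=2$ implies $b'=1$.

Write $g=g_2$, $f=f_2$ and $S=\sum_{x\in\langle g\rangle}f(x)$. By (3),
$$S\ge m-\frac ms-\frac m{s'}+\frac2t,\quad\text{with equality if }b'=1.\tag{7}$$
By (4) and Lemma 4.1, $f(x)\le1/2$ for $1\ne x\in\langle g\rangle$, except possibly for a central involution when $t=2$. Put $\varepsilon=1$ if this exception occurs, and $\varepsilon=0$ otherwise.

Let $s\ge3$; we show that the pair is S1. If $|G/B_2|$ is odd, then $S\le(m+2+2\varepsilon)/3$, and (7) gives $m\le4$. By Lemmas 2.3 and 2.5, $m=a=3$ and $s=c\ge9$. Then (7) gives $S>5/3$, a contradiction.

So $|G/B_2|$ is even, $s\ge4$ and $S\le(m+1+\varepsilon)/2$. Now (7) gives $m\le5$. Hence $m=a=4$, $b'=1$, and
$$f(g^2)+2f(g)=2-\frac4c+\frac2t .$$
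In view of (4), the only solutions are $c=t=4$, and $c=4$, $t=2$, $f(g^2)=1$, $f(g)=1/2$. The first gives genus $9$, contrary to Lemma 4.2.

In the second, $G/\langle g^2\rangle$ is the quotient of order $16$ of the triangle group $(4,2,4)$. In that quotient $g_1^2$ is central and differs from $g_3^2$. So $a'=1$, and by symmetry $g_1^2$ is central in $G$. Thus the relations S1 hold. They define a group of order at most $32$, so the pair is S1.

From now on $s=2$.

**Step 4.** *We have $m\in\{6,8\}$.*

The signature is $(m,m,2)$, or it is $(2,m,c)$ with $a'=m$. By Lemmas 2.3 and 2.5 and $\mu>0$, we have $m\ge6$, and $m$ is not an odd prime power. If $f\le1/3$ on $\langle g\rangle\setminus\{1\}$, then (7) gives $m<10$. In particular $m$ is even in all cases.

The normal closure $N$ of $g$ has index two and equals $B_2$. For the signature $(2,m,c)$, the involution of $\langle g_3\rangle$ is conjugate to $g_1\notin N$. Hence $c\equiv2\pmod4$.

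Let $\ell$ be the order of the largest subgroup of $\langle g\rangle$ normalized by $N$. The case $\ell=1$ has just been treated.

Suppose that $\ell=m$. Then $N$ is a product of two conjugates of $\langle g\rangle$. So $t=2$, $N\cong\mathbb Z_m^2$ and $S=m/2+1-m/s'\ge m/2$. On $\langle g\rangle\setminus\{1\}$, the function $f$ takes only the values $0$ and $1/2$. If it vanishes somewhere, it vanishes on all generators, and $S<m/2$. Otherwise $S=(m+1)/2$ and $s'=2m$, which is impossible for both signatures. Thus $\ell<m$.

Suppose that $1<\ell<m$. Then $t\le4$ by (4), and
$$\frac{m-1+\varepsilon}2\le S\le\frac{1+\varepsilon}2+\frac\ell6+\frac m3 .$$
So $\ell\ge m-6$. If $m>8$, this leaves $(m,\ell)=(10,5)$ and $(12,6)$. In these cases $N_G(\langle g\rangle)$ is a proper subgroup of $N$, so the four generators of $\langle g\rangle$ have $f\le1/4$. This improves the inequality to $\ell\ge m-4$, a contradiction.

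**Step 5.** *If $m=8$, the pair is S4.*

Here $G$ is a $2$-group of signature $(8,8,2)$, with $a'=b'=1$. We have
$$f(g^4)+2f(g^2)+4f(g)=2+2/t,\qquad f(g^2)\le1/2,\qquad f(g)\le1/4 .$$
By (4), the triple $(f(g^4),f(g^2),f(g))$ is $(\frac12,\frac12,\frac14)$ with $t=4$, or $(1,\frac12,\frac14)$ with $t=2$. In the first case, (1) shows that $Y/\langle g^2\rangle$ has genus $3$. The element $g$ induces its hyperelliptic involution, which is central. This gives $f(g)=f(g^2)$, a contradiction.

So $t=2$. Put $x=g_1$ and $y=g_2$. Then $y^4$ is central, and by symmetry so is $x^4$. The group $G/\langle x^4,y^4\rangle$ has order $32$ and signature $(4,4,2)$. Hence
$$E=Y/\langle x^4,y^4\rangle=\mathbb C/(1+i)^3\mathbb Z[i],$$
where $x$ and $y$ are the quarter turns about $0$ and $(1+i)/2$.

The double cover $Y/\langle x^4\rangle\to E$ is branched over the eight points of $(1+i)/2+\mathbb Z[i]$. These form two regular $\langle x\rangle$-orbits. Since $Y/H_1$ is a sphere, this cover is the pull-back of the double cover of $E/\langle x\rangle$ branched at the two orbits. The cover $Y/\langle y^4\rangle\to E$ is determined in the same way. So $Y$ is the fibre product of these two covers, and $G$ is the group of all lifts. We call this pair S4.

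**Step 6.** *If $m=6$, the pair is S2.*

Put $\sigma=g^3$ and $\tau=g^2$, and let $\nu_2,\nu_3$ be the indices of the normalizers of $\langle\sigma\rangle,\langle\tau\rangle$. Then $\nu_3\ge2$, and $\nu_2,\nu_3$ are not both at most $2$. By (4), $t\le2\min(\nu_2,\nu_3)$. If $f(g)\ne0$, then $1/f(g)$ is a common multiple of $\nu_2$ and $\nu_3$. Also $s'=6$ or $s'\ge18$, and
$$\frac1{\nu_2}+\frac2{\nu_3}+2f(g)=2-\frac6{s'}+\frac2t .\tag{8}$$

If $\nu_2=3$, then $\sigma$ acts non-trivially on its three conjugates. Otherwise $g$ would act trivially, and $G/N$ would be transitive on them. So in that case $G=S_3\times Z$, with $\sigma\in S_3$ and $\tau\in Z$.

**Case of $\nu_2\le2$.** Equation (8) forces $s'=6$ and $t=2\nu_2$. The quotient by the normal closure of $\sigma$ then has order $36$, and it is a quotient of the triangle group $(2,3,6)$. Such a quotient has order at most $12$, or six times a norm from $\mathbb Z[e^{2\pi i/3}]$. Since $6$ is not a norm, this is impossible.

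**Case of $\nu_2,\nu_3\ge3$.** If $\nu_2=3$, then $f(g)\le1/9$. If $\nu_3=3<\nu_2$, then $f(g)\le1/6$. In both cases the left side of (8) is less than $4/3$ while $t\le6$, a contradiction. So $\nu_2,\nu_3\ge4$, and (8) forces $t=8$ and $s'=6$. Then $Y$ has genus $25$, contrary to Lemma 4.2.

**Case of $\nu_3=2$.** Here $t\le4$, and (8) gives $s'=6$. The quotient by the normal closure of $\tau$ is dihedral of order $4t$, and this order divides $12$. So $t=3$. Now (8) gives $\nu_2=3$ and $f(g)=1/6$. The group $Z$ has order $18$ and is generated by $\tau$ and an involution, with $\langle\tau\rangle$ not normal. Hence $Z\cong\mathbb Z_3\wr\mathbb Z_2\cong S_3\times\mathbb Z_3$, and the branch cycles are those of S2.

The involution in the second cycle of order six is not conjugate to the branch cycle of order two. So the signature is $(6,6,2)$, with $a=6$. The conjugates of $\langle g_1^2\rangle$ are permuted transitively by the factor $S_3$, which centralizes $g_1^3$. Hence $H_1$ is conjugate to $\langle g_1\rangle$. ∎

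**Remark.** All the entries in (b) and (c) occur. For (b) this can be read off the equations, and for S1–S3 it is a direct check with (1) and (2). For S4, the line bundle defining the first double cover is $\mathcal O_E(4\cdot0)$. It is invariant under $x$ and under the translations by $\mathbb Z[i]$, which are $4$-torsion. So the group of order $32$ lifts to this cover, and by symmetry it lifts to the other one.

## 5 Proofs of Theorems 1.2 and 1.3

We prove the upper bounds in a form suited to induction.

**Theorem 5.1.** *A finite group $A$ acting faithfully on a curve $X$ of any genus has at most four conjugacy classes of rational cyclic subgroups of order $n$. It has at most three if $n$ is odd.*

*Proof.* Take a counterexample with $n$ minimal, and let $\mathcal H$ be a set of representatives of the classes. For no prime $p\mid n$ are the subgroups of order $p$ in the members of $\mathcal H$ all conjugate. Otherwise we could assume that they equal one group $P$, and $N_A(P)/P$ acting on $X/P$ would be a smaller counterexample.

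**Step 1.** *For each prime power $p^e$ dividing $n$, the subgroups of order $p^e$ in the members of $\mathcal H$ form at most four classes, and at most three if $p$ is odd.*

Suppose there are $s$ classes. By Lemma 2.1 they lie over distinct branch points. For a fixed $H\in\mathcal H$, we thus have $p\mid o_j$ at $s-1$ points or more. Lemma 2.2 gives $(s-1)(1-1/p)<2$, as claimed.

In particular, $n$ is not a power of $2$. Divide $\mathcal H$ into *families* according to the conjugacy class of the largest subgroup of odd order. There are at least two families.

For $H\in\mathcal H$, put $L=H^2$ if $n$ is even and $H^2$ is rational, and put $L=H$ otherwise. The group $D=N_A(L)/L$ acts on the sphere $W=X/L$.

**Step 2.** *Apply Theorem 1.1 to $H$ and a member $H'$ of another family. Let $k_0\ge3$ be the odd part of $m$. Then $k_0$ is the odd part of $|D|$, and $D$ preserves a pair of points of $W$.*

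Let $p$ be a prime divisor of $k_0$. We claim that, in a suitable coordinate $w$, the group $D$ contains a rotation of order $k_0$ about $0$, and the cover $X/L^p\to W$ is
$$v^p=w^j-\kappa\qquad\text{or}\qquad v^p=(w^j-\kappa)/(w^j-\kappa'),\tag{9}$$
where $j$ has odd part $k_0$.

If $H$ plays the role of $H_1$ in B, C, D1 or D2, then $L=H^2$, and the claim is visible in the table. In these cases $H$ interchanges $0$ and $\infty$. Row C is symmetric in $H_1$ and $H_2$.

In all other cases we first check the claim on the sphere $X/H$.

- It is clear for A1 and A2.
- For $H_2$ in B, D1 and D2, solve the equation for $w^m$. The rotation comes from $h_1^2$.
- In genus one with $m=3$, the cover has three branch points with equal exponents. The rotation exists because $H_1$ is a proper subgroup of a $3$-group.
- In S2, the normalizer of $H_1$ has order $18$, which gives the rotation. The element $x^2$ is central in the normalizer of $\langle x^2\rangle$, so it has the same rotation number at its nine fixed points. Three of these are fixed by $x^3$, and on $Y/\langle x^3\rangle$ the rotation number at their images is squared. The other six points give three further branch points. This is the second form of (9), with $j=3$.

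If $L=H^2$ in one of these cases, the two branch points of $W\to X/H$ are preserved by the rotation. So they are $0$ and $\infty$. Passing to $W$ doubles $j$, and $H$ acts on $W$ by $w\mapsto-w$. The claim follows.

The group $D$ preserves the partition of the branch points of (9) by exponent. Each part is a regular $j$-gon with $j\ge3$, so $D$ preserves $\{0,\infty\}$. Its elements of odd order are rotations, and they act freely on the $j$ or $2j$ branch points. This proves Step 2. The pair $\{0,\infty\}$ depends only on $H$, since it is the fixed set of these rotations.

**Step 3.** *There are at most three families, and $n$ is even.*

By Step 2, $k_0$ is determined by either member of the pair. So it is the same for all pairs taken from different families. Let $n_0$ be the odd part of $n$. The subgroups of order $n_0/k_0$ in the members of $\mathcal H$ are then all conjugate, and minimality gives $k_0=n_0$.

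This holds for every choice of the maximal intersection $K$. So, for an odd prime $p\mid n$, members of different families have non-conjugate subgroups of order $p$. By Step 1 there are at most three families. For odd $n$, each family has a single member. Hence $n$ is even and $|\mathcal H|\ge5$.

**Step 4.** *If a family $\mathcal C$ has at least two members, then the groups $H^2$, $H\in\mathcal C$, are rational and conjugate.*

Apply Theorem 1.1 to $H,H''\in\mathcal C$, with $K$ containing their common odd part. Then $m$ is a power of $2$ and $G$ is a $2$-group. Let $H_1$ be the image of $H$, and put $R=N_G(H_1)/H_1\ne1$.

The branch set $\Delta$ of $X/H^2\to X/H$ is the image of the set of fixed points of $H_1$ on $Y$. As $H_1$ is not contained in the Frattini subgroup of $G$, it is the full stabilizer of each of these points. They therefore lie above the at most two points belonging to $H_1$. So $R$ acts freely on $\Delta$ with at most two orbits, and $|\Delta|$ is a power of $2$.

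Suppose that $|\Delta|>2$, so that $L=H$. The rotation of order $k_0$ preserves $\Delta$ and must fix a point of it. Thus $\Delta$ contains $0$ or $\infty$. Since $R\le D$ acts freely on $\Delta$, it has order two and interchanges $0$ and $\infty$. Then $\Delta$ has exactly two further points, and the rotation cannot preserve them. Hence $H^2$ is rational, and likewise $H''^2$.

Suppose that $m\ge4$. In S1, S3 and S4 we have $|\Delta|=4$. In Theorem 1.1(a) and (b), both squares are rational only for row C and in genus one with $m=4$. In these cases the branch set of $X/H^4\to W$ is a regular $m$-gon. Its group of Möbius symmetries is a $2$-group, yet it contains $D$. This contradiction shows that $m=2$, so $H^2$ and $H''^2$ are conjugate.

**Step 5.** *The final contradiction.*

Some family $\mathcal C$ has at least two members. By Step 4 we may assume that they all contain the same group $L$. They give pairwise non-conjugate involutions of the cyclic or dihedral group $D$. Besides $w\mapsto-w$, there are at most two classes of involutions, and these interchange $0$ and $\infty$. So $|\mathcal C|\le3$, and some $H\in\mathcal C$ interchanges $0$ and $\infty$.

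Let $H'\in\mathcal H\setminus\mathcal C$. By the proof of Step 2, the pair $(H,H')$ is B, C, D1 or D2, with $H$ as $H_1$. So a conjugate of $H'$ normalizes $L$ and rotates $W$ about $0$. Fix an odd prime $p\mid n$. The subgroup of order $p$ of this conjugate acts non-trivially on $W$, and it has a fixed point on $X$. This point lies above $0$ or $\infty$.

The points above $0$ and $\infty$ form a single $H$-orbit. Hence these subgroups of order $p$ are conjugate for all $H'$. By Step 3, there is only one other family $\mathcal C'$.

Now $|\mathcal C'|\ge2$, so $H'^2$ is rational by Step 4. Since $k\ge3$, this excludes B, D1 and D2. Thus (9) is $v^p=(w^k-1)/(w^k+1)$, and $D$ contains $w\mapsto\zeta w$, where $\zeta$ has order $2k$.

A member of $\mathcal C$ centralizes $L$, so it preserves the exponents. If it interchanges $0$ and $\infty$, it therefore acts by $w\mapsto\eta/w$ with $\eta^k=1$. All such maps are conjugate under $\langle w\mapsto\zeta w\rangle$. Hence $|\mathcal C|\le2$, and by symmetry $|\mathcal C'|\le2$. This contradicts $|\mathcal H|\ge5$. ∎

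**Proof of Theorem 1.2.** The upper bounds follow from Theorem 5.1 with $A=\operatorname{Aut}(X)$. For the examples we use the fact that a generic Fuchsian group of genus zero with at least five periods is maximal [4, 11]. So a generic $A$-cover of the sphere with at least five branch points has automorphism group exactly $A$.

Let $n=mk$ be odd, with $m,k>1$. Take $A=\mathbb Z_n\times\mathbb Z_m$ with branch cycles
$$(1,0),\quad(1,1),\quad(-2,-1),\quad(m,0),\quad(-m,0).$$
The first three generate distinct subgroups of order $n$, each of which contains the last two. Each quotient curve is a cyclic cover of the sphere with two branch points, so it is a sphere.

Let $n\ge4$ be even. Take $A=\mathbb Z_n\times\mathbb Z_2^2$ with branch cycles
$$(1,0,0),\quad(-1,1,0),\quad(1,0,1),\quad(-1,1,1),\quad(2,0,0),\quad(-2,0,0).$$
The first four generate distinct subgroups of order $n$. Each quotient curve is a $\mathbb Z_2^2$-cover of the sphere with three branch points, so it is a sphere.

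In both cases the genus is at least two. The subgroups are not conjugate, because $A$ is abelian. ∎

**Proof of Theorem 1.3.** Suppose that the two deck groups are not conjugate in $\operatorname{Aut}(X)$, and apply Theorem 1.1. If $K\ne1$, a subgroup of $K$ of prime order has a fixed point. By hypothesis, both deck groups fix this point. Its stabilizer is cyclic, so the two groups coincide, a contradiction.

Thus $X=Y$. In rows B, C, D1 and D2, the element $h_1^2$ fixes points which $h_1$ does not fix. In S1–S4, the involution of $H_1$ has more fixed points than a generator, by (1). So in these cases the cover is not totally ramified at every branch point.

In A1 and A2, a Möbius transformation of $Y/G$ interchanges the branch points of $Y/H_1\to Y/G$ with those of $Y/H_2\to Y/G$. It lifts to an automorphism of $Y$ conjugating $H_1$ to $H_2$, which is again a contradiction. ∎
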